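\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\newcommand{\thick}{\mathsf{thick}\hspace{.01in}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\s}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\EE}{\mathbb E}
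\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\svecv}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\svech}[2]{\left(\begin{smallmatrix}#1&#2\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of silting reduction in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be a presilting subcategory of an extriangulated category $\B$ which gives rise to two cotorsion pairs. Liu, Zhou, Zhou and Zhu proved that the Gabriel-Zisman localization $\B/(\thick\W)$ is triangle equivalent to a subfactor category of $\B$, and that its silting subcategories correspond to those of $\B$ containing $\W$. We give a short proof of this theorem. It rests on a single functor to abelian groups, which records the extensions of large degree. This functor factors through the localization and is faithful on the subfactor category. No model structure, calculus of fractions or Krull-Schmidt hypothesis is needed.
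\end{abstract}
\keywords{extriangulated categories; silting reduction; localization; higher extensions}
\subjclass[2020]{18G80; 18E10; 18E35}
\maketitle

\section{Introduction}

Silting objects go back to Keller and Vossieck \cite{KV}. To study the silting subcategories of a triangulated category which contain a given presilting subcategory, Aihara and Iyama \cite{AI} passed to a Verdier quotient, called the silting reduction. Iyama and Yang \cite{IY,IY1} showed that under mild conditions this quotient is a subfactor category, where morphisms are much easier to compute.

The extriangulated categories of Nakaoka and Palu \cite{NP} include both exact and triangulated categories. Adachi and Tsukamoto \cite{AT} defined presilting and silting subcategories in this setting, and Liu, Zhou, Zhou and Zhu \cite{LZZZ} extended the theorem of Iyama and Yang to it. The aim of this note is to simplify the proof of their result.

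In what follows, $\B$ is a skeletally small extriangulated category with enough projectives and enough injectives. A \emph{subcategory} is full and closed under isomorphisms, finite direct sums and retracts. In \cite{LZZZ}, $\B$ is also Krull-Schmidt, Hom-finite over a field and subject to \cite[Condition 5.8]{NP}. We do not use these assumptions. When they hold, retracts are direct summands, so our conventions agree with those of \cite{LZZZ}.

\begin{defn}[{\cite[Definition 4.1]{NP}}]
Two subcategories $\U,\V$ form a \emph{cotorsion pair} $(\U,\V)$ if $\EE(\U,\V)=0$ and each $B\in\B$ occurs in $\EE$-triangles $V\to U\to B\dashrightarrow$ and $B\to V'\to U'\dashrightarrow$ with $U,U'\in\U$ and $V,V'\in\V$.
\end{defn}

With the notation of Section~\ref{sec:presilt}, the hypothesis on a presilting subcategory $\W$ is:
\begin{description}
\item[(CP)] both $(\W^{\vee},\W^{\bot})$ and $({}^{\bot}\W,\W^{\wedge})$ are cotorsion pairs.
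\end{description}
Put $\Z={}^{\bot}\W\cap\W^{\bot}$. This is a Frobenius extriangulated category, and its stable category $\Z/[\W]$ is triangulated. Let $\R$ be the class of morphisms $f$ occurring in an $\EE$-triangle $A\xrightarrow{f}B\to N\dashrightarrow$ with $N\in\thick\W$, and let $L\colon\B\to\B/(\thick\W)$ be the Gabriel-Zisman localization at $\R$. We prove the following, which is \cite[Theorem 1.2]{LZZZ}.

\begin{thm}[Theorems~\ref{thm:equiv} and \ref{thm:tri}, and Corollary~\ref{cor:silt}]\label{thm:main}
Let $\W$ be a presilting subcategory of $\B$ satisfying {\bf (CP)}. Then the $\EE$-triangles of $\B$ induce a triangulated structure on $\B/(\thick\W)$, and $L$ induces a triangle equivalence
$$F\colon\Z/[\W]\xrightarrow{\ \simeq\ }\B/(\thick\W).$$
It gives a bijection from the silting subcategories of $\B$ containing $\W$ to the silting subcategories of $\B/(\thick\W)$, and likewise for presilting subcategories.
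\end{thm}

There are several earlier approaches. In \cite{LZZZ}, a functor $\B\to\Z/[\W]$ is built from minimal approximations, and the main step \cite[Proposition 3.18]{LZZZ} is a long chain of diagrams showing that it inverts $\R$. Liu and Zhou \cite{LZ} extended the equivalence to a class of twin cotorsion pairs. Alternatively, one can prove that the two pairs in {\bf (CP)} form a Hovey twin cotorsion pair \cite{Gi,Z,LZ}, and then use the associated model structure and the triangulation of its homotopy category \cite[Corollary 5.25 and Theorem 6.20]{NP}; see also \cite{LGZ}. B{\o}rve \cite{Bo} obtained a more general reduction theorem. He constructs a functor to the subfactor category, proves that it is extriangulated, and deduces that it kills $\thick\W$ and so factors through the localization of \cite{NOS}.

Our proof does not construct a functor $\B\to\Z/[\W]$. We use instead the functor to abelian groups
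$$TB=\prod_{n\geq1}T^nB\Big/\bigoplus_{n\geq1}T^nB,\qquad\text{where}\quad T^nB=\prod_{X}\EE^n(X,B)$$
and $X$ runs over the isomorphism classes of $\Z$. Its exactness is just the long exact sequence of extension groups. Since $T$ kills $\W$, it kills $\thick\W$ and inverts $\R$. Dimension shifting shows that $T$ is faithful on $\Z/[\W]$. Hence $F$ is faithful, and fullness then follows formally, because a faithful functor on a triangulated category reflects isomorphisms. The comparison of triangles reduces to the five lemma for $T$. The method depends on $\thick\W$ being generated by $\W$, and we do not claim that it covers the other cases treated in \cite{NP,LZ,Bo}.

That stable morphisms are seen by extensions of large degree is the idea behind Tate cohomology \cite{Bu}, and a product modulo a direct sum also appears in Vogel's version of that theory \cite{Go}. The elementary Lemmas~\ref{lem:orth}, \ref{lem:Fro}, \ref{lem:shift} and \ref{lem:L} are known (compare \cite{AT,BM,LZZZ}); we include their proofs. The replacements \eqref{eq:repl}, and their use to straighten a zigzag of morphisms, are as in \cite{LZZZ}. The shift in Section~\ref{sec:tri} follows the pattern of \cite{H} and \cite[Section 6]{NP}. Our contribution is the use of $T$. The only results we quote about extriangulated categories, apart from the basic definitions, are Proposition~\ref{prop:push}, Lemma~\ref{lem:long} and Theorem~\ref{thm:Happel}.

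Section 2 collects the background. Section 3 shows that $F$ is an equivalence. Section 4 treats the triangulated structure and the silting subcategories.

\section{Preliminaries}

\subsection{Extriangulated categories}

We refer to \cite{NP} for the axioms. An $\EE$-triangle realizing $\delta\in\EE(C,A)$ is written
\begin{equation}\label{eq:E}
A\xrightarrow{x}B\xrightarrow{y}C\ext{\delta}.
\end{equation}
It splits if $\delta=0$. A \emph{morphism} from \eqref{eq:E} to $A'\xrightarrow{x'}B'\xrightarrow{y'}C'\ext{\delta'}$ is a triple $(a,b,c)$ with $bx=x'a$, $cy=y'b$ and $a_*\delta=c^*\delta'$. Every pair $(a,c)$ with $a_*\delta=c^*\delta'$ extends to such a triple. An extension closed subcategory inherits an extriangulated structure.

\begin{prop}[{dual of \cite[Proposition 3.15]{NP}}]\label{prop:push}
Given $\EE$-triangles $N\to A\xrightarrow{g}B\dashrightarrow$ and $N\to A'\to B'\dashrightarrow$, there are $\EE$-triangles $A\xrightarrow{m}M\to B'\dashrightarrow$ and $A'\to M\xrightarrow{e}B\dashrightarrow$ with $em=g$.
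\end{prop}

\subsection{Higher extensions and stable categories}

An object $P$ is projective if $\EE(P,-)=0$, and $I$ is injective if $\EE(-,I)=0$. For each $X\in\B$ fix $\EE$-triangles
$$\Omega X\to P_X\to X\ext{\omega_X},\qquad X\to I_X\to\Sigma X\ext{\sigma_X}$$
with $P_X$ projective and $I_X$ injective. Put $\EE^0=\Hom_\B$, and $\EE^n(X,Y)=\EE(\Omega^{n-1}X,Y)$ for $n\geq1$.

\begin{lem}[{\cite[Proposition 5.2]{LN}; see also \cite[Section 3]{GNP}}]\label{lem:long}
The $\EE^n$ are additive bifunctors, and $\EE^n(X,Y)\cong\EE(X,\Sigma^{n-1}Y)$ for $n\geq1$. For an $\EE$-triangle \eqref{eq:E}, $X\in\B$ and $n\geq0$, there are exact sequences
\begin{gather*}
\EE^n(X,A)\to\EE^n(X,B)\to\EE^n(X,C)\xrightarrow{\partial}\EE^{n+1}(X,A)\to\EE^{n+1}(X,B),\\
\EE^n(C,X)\to\EE^n(B,X)\to\EE^n(A,X)\to\EE^{n+1}(C,X)\to\EE^{n+1}(B,X).
\end{gather*}
\end{lem}

Explicitly, $\partial u=u^*\delta$ for $n=0$. For $n\geq1$, an element of $\EE^n(X,C)$ has the form $u_*\omega_{\Omega^{n-1}X}$ with $u\colon\Omega^nX\to C$, and one can take $\partial$ to send it to $u^*\delta$. A morphism $(a,b,c)$ of $\EE$-triangles satisfies $(cu)^*\delta'=a_*u^*\delta$, so the first sequence is natural with respect to such morphisms.

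An extriangulated category $\Z$ is \emph{Frobenius} if it has enough projectives and enough injectives, and these form the same subcategory $\W$. Its \emph{stable category} $\Z/[\W]$ is the quotient by the morphisms factoring through objects of $\W$. We write $\overline z$ for the class of a morphism $z$, and $\oHom$ for the morphism groups of $\Z/[\W]$. Happel's theorem \cite{H} takes the following form.

\begin{thm}[{\cite[Corollary 7.4 and Remark 7.5]{NP}, \cite[Theorem 3.13]{ZZ}}]\label{thm:Happel}
Let $\Z$ be Frobenius, and for each $Z\in\Z$ fix an $\EE$-triangle $Z\to W_Z\to Z\sh1\ext{\eta_Z}$ with $W_Z\in\W$. Then $\Z/[\W]$ is triangulated with shift $\sh1$. For $z\colon Y\to Z$, the morphism $\overline z\sh1$ is the class of any $z'$ with $z_*\eta_Y=z'^*\eta_Z$. The distinguished triangles are, up to isomorphism, the sequences
$$A\xrightarrow{\overline x}B\xrightarrow{\overline y}C\xrightarrow{\overline h}A\sh1,$$
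where \eqref{eq:E} is an $\EE$-triangle in $\Z$ and $\delta=h^*\eta_A$.
\end{thm}

\subsection{Presilting and silting subcategories}\label{sec:presilt}

A subcategory is \emph{thick} if, whenever it contains two terms of an $\EE$-triangle, it contains the third. We write $\thick\C$ for the thick subcategory generated by $\C$.

\begin{defn}[\cite{AT}]
A subcategory $\s$ is \emph{presilting} if $\EE^n(\s,\s)=0$ for all $n\geq1$. It is \emph{silting} if in addition $\thick\s=\B$.
\end{defn}

In a triangulated category $\EE^n(X,Y)=\Hom(X,Y[n])$, and these are the usual notions. For a subcategory $\C$ put
$$\C^\bot=\{X\mid\EE^n(\C,X)=0\text{ for all }n\geq1\},\qquad{}^\bot\C=\{X\mid\EE^n(X,\C)=0\text{ for all }n\geq1\}.$$
In \eqref{eq:E} we call $C$ a \emph{cone} and $A$ a \emph{cocone}. By Lemma~\ref{lem:long}, $\C^\bot$ is closed under extensions and cones, and ${}^\bot\C$ is closed under extensions and cocones.

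Let $\W^\wedge$ be the smallest class containing $\W$ such that $V'\in\W^\wedge$ and $W\in\W$ imply $V\in\W^\wedge$ for every $\EE$-triangle $V'\to W\to V\dashrightarrow$. Define $\W^\vee$ dually. Both classes lie in $\thick\W$.

\begin{lem}\label{lem:orth}
Let $\W$ be presilting.
\begin{enumerate}
\item $\EE^n({}^\bot\W,\W^\wedge)=0=\EE^n(\W^\vee,\W^\bot)$ for $n\geq1$. In particular, $\W^\wedge\subseteq\W^\bot$ and $\W^\vee\subseteq{}^\bot\W$.
\item ${}^\bot\W\cap\W^\wedge=\W=\W^\vee\cap\W^\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
The subcategory $({}^\bot\W)^\bot$ contains $\W$ and is closed under cones, so it contains $\W^\wedge$. If $V\in{}^\bot\W\cap\W^\wedge$, then an $\EE$-triangle $V'\to W\to V\dashrightarrow$ with $V'\in\W^\wedge$ and $W\in\W$ therefore splits, and $V\in\W$. The remaining assertions are dual.
\end{proof}

\section{Silting reduction}

From now on, $\W$ is a presilting subcategory satisfying {\bf (CP)}. We put $\Z={}^\bot\W\cap\W^\bot$ and $\N=\thick\W$.

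\subsection{The subfactor category}

\begin{lem}\label{lem:Fro}
The subcategory $\Z$ is extension closed and Frobenius, with projective-injective objects $\W$.
\end{lem}

\begin{proof}
Both ${}^\bot\W$ and $\W^\bot$ are extension closed, and $\EE(\W,\Z)=0=\EE(\Z,\W)$. For $Z\in\Z$, take $Z\to V\to Y\dashrightarrow$ with $V\in\W^\wedge$ and $Y\in{}^\bot\W$. Being an extension of $Y$ by $Z$, the object $V$ lies in ${}^\bot\W\cap\W^\wedge=\W$. The cone $Y$ then lies in $\W^\bot$, hence in $\Z$. If $Z$ is injective in $\Z$, this $\EE$-triangle splits and $Z\in\W$. Projectives are treated dually.
\end{proof}

Thus Theorem~\ref{thm:Happel} applies to $\Z$, and we keep its notation.

\begin{lem}\label{lem:shift}
For $X,Y\in\Z$ and $n\geq1$ there is an isomorphism $\oHom(X,Y\sh n)\cong\EE^n(X,Y)$, natural in $Y$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:long} to $Y\to W_Y\to Y\sh1\dashrightarrow$. The map $\partial\colon\EE^i(X,Y\sh1)\to\EE^{i+1}(X,Y)$ is bijective for $i\geq1$. For $i=0$ it is surjective, and its kernel consists of the morphisms factoring through $W_Y\to Y\sh1$. As $\EE(\W,Y)=0$, these are exactly the morphisms factoring through $\W$. Hence
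$$\oHom(X,Y\sh n)\cong\EE(X,Y\sh{n-1})\cong\dots\cong\EE^n(X,Y).$$
Each step is natural, since $\partial$ is natural and $\sh1$ is defined by morphisms of $\EE$-triangles.
\end{proof}

Using {\bf (CP)} twice, we fix for each $B\in\B$ two $\EE$-triangles
\begin{equation}\label{eq:repl}
B\xrightarrow{j_B}B^+\to U_B\dashrightarrow,\qquad V_B\to Z_B\xrightarrow{p_B}B^+\dashrightarrow
\end{equation}
with $B^+\in\W^\bot$, $U_B\in\W^\vee$, $Z_B\in{}^\bot\W$ and $V_B\in\W^\wedge$. Since $V_B$ and $B^+$ lie in $\W^\bot$, we have $Z_B\in\Z$. For $B\in\Z$ we choose $j_B=p_B=1_B$.

\subsection{The localization}

Recall from \cite{GZ} that $L\colon\B\to\B/\N$ is the identity on objects, and that every functor inverting $\R$ factors uniquely through $L$. Each morphism of $\B/\N$ is a finite composite of morphisms $Lf$ and $(Lr)^{-1}$ with $r\in\R$.

\begin{lem}\label{lem:L}
\begin{enumerate}
\item If $f-f'$ factors through an object of $\N$, then $Lf=Lf'$.
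\item Every injective object of $\B$ lies in $\N$.
\item If $N\to A\xrightarrow{g}B\dashrightarrow$ is an $\EE$-triangle with $N\in\N$, then $Lg$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $B\in\B$ and $N\in\N$, the projection $B\oplus N\to B$ has the section $\svecv10\in\R$, so $L$ inverts it. Hence all its sections $\svecv1u$ have the same image under $L$. If $f-f'=vu$, then $f=\svech{f'}{v}\svecv1u$ and $f'=\svech{f'}{v}\svecv10$, so $Lf=Lf'$.

(2) By {\bf (CP)} there is an $\EE$-triangle $I\to V\to Y\dashrightarrow$ with $V\in\W^\wedge\subseteq\N$. It splits if $I$ is injective.

(3) Proposition~\ref{prop:push} gives $A\xrightarrow{m}M\to\Sigma N\dashrightarrow$ and $I_N\to M\xrightarrow{e}B\dashrightarrow$ with $g=em$. By (2), $I_N$ and $\Sigma N$ lie in $\N$, so $m\in\R$. The second $\EE$-triangle splits, so $L$ inverts $e$ as in (1).
\end{proof}

By (1), the restriction of $L$ to $\Z$ induces a functor $F\colon\Z/[\W]\to\B/\N$.

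\begin{thm}\label{thm:equiv}
The functor $F$ is an equivalence.
\end{thm}

Choose a set $\X$ of representatives of the isomorphism classes of objects of $\Z$. Define additive functors from $\B$ to abelian groups by
$$T^nB=\prod_{X\in\X}\EE^n(X,B),\qquad TB=\prod_{n\geq1}T^nB\Big/\bigoplus_{n\geq1}T^nB.$$
So an element of $TB$ is a sequence $(\xi_n)$ with $\xi_n\in T^nB$, two sequences being identified if they agree for large $n$.

\begin{prop}\label{prop:T}
\begin{enumerate}
\item Each $\EE$-triangle \eqref{eq:E} gives a natural periodic exact sequence
$$\cdots\to TA\xrightarrow{Tx}TB\xrightarrow{Ty}TC\to TA\xrightarrow{Tx}TB\to\cdots.$$
Hence, if $T$ inverts two components of a morphism of $\EE$-triangles, it inverts the third.
\item The functor $T$ vanishes on $\N$ and inverts $\R$.
\item If $z$ is a morphism in $\Z$ with $Tz=0$, then $\overline z=0$.
\end{enumerate}
\end{prop}

\begin{proof}
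(1) Products of abelian groups are exact, so Lemma~\ref{lem:long} gives a natural long exact sequence for the $T^n$. Define $TC\to TA$ by $(\xi_1,\xi_2,\dots)\mapsto(0,\partial\xi_1,\partial\xi_2,\dots)$. Exactness follows by choosing preimages in each large degree. The last assertion is the five lemma.

(2) By (1), the objects killed by $T$ form a thick subcategory. It contains $\W$, because $\Z\subseteq{}^\bot\W$, and so it contains $\N$. Now apply (1) to an $\EE$-triangle whose third term is in $\N$.

(3) We have $T^nz=0$ for some $n$. Otherwise we could choose in every degree an element $\xi_n$ not killed by $T^nz$, and $Tz$ would not kill $(\xi_n)$. By Lemma~\ref{lem:shift}, the map $\oHom(X,\overline z\sh n)$ is then zero for all $X\in\Z$. Thus $\overline z\sh n=0$, and $\overline z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\emph{Faithfulness.} By Proposition~\ref{prop:T}(2), $T=\widetilde TL$ for a functor $\widetilde T$ on $\B/\N$. Since $\widetilde TF(\overline z)=Tz$, Proposition~\ref{prop:T}(3) shows that $\widetilde TF$ is faithful. Hence so is $F$.

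A faithful functor reflects monomorphisms and epimorphisms. In a triangulated category, a morphism which is both monic and epic is invertible, because its two neighbours in a distinguished triangle vanish. Therefore $F$ and $\widetilde TF$ reflect isomorphisms.

\emph{Density.} In \eqref{eq:repl}, $Lj_B$ is invertible because $j_B\in\R$, and $Lp_B$ is invertible by Lemma~\ref{lem:L}(3). This gives an isomorphism $\theta_B=(Lp_B)^{-1}Lj_B\colon B\to Z_B$ in $\B/\N$.

\emph{Fullness.} Call a morphism $\alpha\colon B\to C$ of $\B/\N$ \emph{good} if $\theta_C\alpha\theta_B^{-1}=F(\overline z)$ for some $z\colon Z_B\to Z_C$. Composites of good morphisms are good. Since $F$ reflects isomorphisms, the inverse of a good isomorphism is good. For $f\colon B\to C$ in $\B$, the equalities $\EE(U_B,C^+)=0$ and $\EE(Z_B,V_C)=0$ provide, in turn, morphisms $f^+$ and $z$ making the diagram
$$\xymatrix@R=0.7cm{
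B\ar[r]^{j_B}\ar[d]_f&B^+\ar[d]^{f^+}&Z_B\ar[l]_{p_B}\ar[d]^z\\
C\ar[r]^{j_C}&C^+&Z_C\ar[l]_{p_C}}$$
commute. So $Lf$ is good, and it follows that every morphism of $\B/\N$ is good. As $\theta_Z=1_Z$ for $Z\in\Z$, the functor $F$ is full.
\end{proof}

Since $F$ is an equivalence and $\widetilde TF$ reflects isomorphisms, $\widetilde T$ reflects isomorphisms. Together with Proposition~\ref{prop:T}(1), this yields the following.

\begin{cor}\label{cor:five}
For a morphism $f$ in $\B$, $Lf$ is invertible if and only if $Tf$ is. If $L$ inverts two components of a morphism of $\EE$-triangles, then it inverts the third.
\end{cor}

\section{The triangle equivalence}\label{sec:tri}

We first define the shift and the triangles of $\B/\N$ in terms of $\B$ alone. By Lemma~\ref{lem:long}, each $\delta\in\EE(C,A)$ equals $d^*\sigma_A$ for some $d\colon C\to\Sigma A$, and $d$ is unique up to a morphism factoring through $I_A$. By Lemma~\ref{lem:L}, the morphism
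$$\widehat\delta:=Ld\colon C\to\Sigma A$$
of $\B/\N$ depends only on $\delta$. For $a\colon A\to A'$ put $Sa=\widehat{a_*\sigma_A}\colon\Sigma A\to\Sigma A'$. For $c\colon C'\to C$ we have $c^*\delta=(dc)^*\sigma_A$, and we also have $a_*\delta=d^*a_*\sigma_A$. Hence
\begin{equation}\label{eq:nat}
\widehat{c^*\delta}=\widehat\delta\circ Lc,\qquad\widehat{a_*\delta}=Sa\circ\widehat\delta.
\end{equation}
The second formula and $\widehat{\sigma_A}=1$ show that $S$ is a functor $\B\to\B/\N$, given on objects by $\Sigma$.

\begin{lem}\label{lem:inv}
Let $A\to N\to C\ext{\delta}$ be an $\EE$-triangle with $N\in\N$, and let $a\colon A\to A'$ belong to $\R$. Then $\widehat{a_*\delta}$ is invertible.
\end{lem}

\begin{proof}
Write $a_*\delta=d^*\sigma_{A'}$ and extend $(a,d)$ to a morphism $(a,b,d)$ of $\EE$-triangles. The functor $T$ inverts $a$, and it inverts $b\colon N\to I_{A'}$ because $TN=0=TI_{A'}$. By Corollary~\ref{cor:five}, $Ld$ is invertible.
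\end{proof}

Taking $\delta=\sigma_A$, we see that $S$ inverts $\R$. So $S=[1]\circ L$ for a unique endofunctor $[1]$ of $\B/\N$.

\begin{defn}\label{def:tri}
The \emph{standard triangle} of an $\EE$-triangle \eqref{eq:E} is the sequence
$$A\xrightarrow{Lx}B\xrightarrow{Ly}C\xrightarrow{\widehat\delta}A[1].$$
A sequence in $\B/\N$ is a \emph{distinguished triangle} if it is isomorphic to a standard triangle.
\end{defn}

\begin{lem}\label{lem:replace}
Every standard triangle is isomorphic to that of an $\EE$-triangle in $\Z$.
\end{lem}

\begin{proof}
By \eqref{eq:nat}, a morphism $(a,b,c)$ of $\EE$-triangles induces a morphism of standard triangles. By Corollary~\ref{cor:five}, this is an isomorphism if $La$ and $Lc$ are invertible. So the isomorphism class of a standard triangle depends only on $\delta$, and it does not change when $\delta$ is pushed forward or pulled back along a morphism inverted by $L$.

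Let $\delta\in\EE(C,A)$. Take \eqref{eq:repl} for $A$, and dually take $\EE$-triangles
$$V\to C^-\xrightarrow{k}C\dashrightarrow,\qquad C^-\xrightarrow{q}Z\to U\dashrightarrow$$
with $V\in\W^\wedge$, $C^-\in{}^\bot\W$, $Z\in\Z$ and $U\in\W^\vee$. The functor $L$ inverts $j_A$, $p_A$, $k$ and $q$. Both maps in
$$\EE(Z,Z_A)\xrightarrow{q^*}\EE(C^-,Z_A)\xrightarrow{(p_A)_*}\EE(C^-,A^+)$$
are surjective, because $\EE^2(U,Z_A)=0=\EE^2(C^-,V_A)$ by Lemma~\ref{lem:orth}. Choose $\varepsilon\in\EE(Z,Z_A)$ with $(p_A)_*q^*\varepsilon=(j_A)_*k^*\delta$. Then $\varepsilon$ and $\delta$ have isomorphic standard triangles, and $\varepsilon$ is realized in $\Z$ since $\Z$ is extension closed.
\end{proof}

\begin{thm}\label{thm:tri}
The shift $[1]$ and the triangles of Definition~\ref{def:tri} make $\B/\N$ a triangulated category, and $F$ is a triangle equivalence.
\end{thm}

\begin{proof}
For $Z\in\Z$ put $\varphi_Z=\widehat{\eta_Z}\colon F(Z\sh1)\to(FZ)[1]$. It is invertible by Lemma~\ref{lem:inv} with $a=1_Z$. If $z_*\eta_Y=z'^*\eta_Z$, then \eqref{eq:nat} gives $(Lz)[1]\circ\varphi_Y=\varphi_Z\circ Lz'$. So $\varphi$ is a natural isomorphism $F\circ\sh1\cong[1]\circ F$. By Theorem~\ref{thm:equiv}, $\B/\N$ is therefore additive and $[1]$ is an autoequivalence.

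If \eqref{eq:E} lies in $\Z$ and $\delta=h^*\eta_A$, then $\widehat\delta=\varphi_A\circ F(\overline h)$ by \eqref{eq:nat}. Thus $(F,\varphi)$ sends the triangle of Theorem~\ref{thm:Happel} to the standard triangle of \eqref{eq:E}. By Lemma~\ref{lem:replace}, the distinguished triangles of $\B/\N$ are, up to isomorphism, exactly the images of those of $\Z/[\W]$. Since $F$ is an equivalence, the axioms pass from $\Z/[\W]$ to $\B/\N$.
\end{proof}

\begin{rem}
In \cite[Section 4]{LZZZ} the shift is $F\circ\sh1\circ H$ for a quasi-inverse $H$ of $F$, and the triangles are, up to isomorphism, the images of those of $\Z/[\W]$. The proof above identifies that structure with the one in Definition~\ref{def:tri}.
\end{rem}

For a subcategory $\s$ of $\B$, let $L\s$ consist of the objects of $\B/\N$ isomorphic to the image of an object of $\s$. The next result completes the proof of Theorem~\ref{thm:main}.

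\begin{cor}\label{cor:silt}
The map $\s\mapsto L\s$ is a bijection from the presilting subcategories of $\B$ containing $\W$ to the presilting subcategories of $\B/\N$. Moreover, $\s$ is silting if and only if $L\s$ is silting.
\end{cor}

\begin{proof}
If $X$ is a retract of $Y$ in $\Z/[\W]$, then $1_X$ is the sum of a morphism factoring through $Y$ and one factoring through some $W\in\W$. So $X$ is a retract of $Y\oplus W$ in $\Z$. It follows that keeping the same objects defines a bijection $\C\mapsto\overline\C$ from the subcategories of $\Z$ containing $\W$ to the subcategories of $\Z/[\W]$. A presilting subcategory $\s\supseteq\W$ of $\B$ lies in $\Z$. By Lemma~\ref{lem:shift}, the bijection matches these $\s$ with the presilting subcategories of $\Z/[\W]$. As $L\s$ is the essential image of $\overline\s$ under the triangle equivalence $F$, the first assertion follows.

Suppose that $\s$ is silting. Since $\EE$-triangles give distinguished triangles, the objects $B$ with $LB\in\thick(L\s)$ form a thick subcategory of $\B$. It contains $\s$, so it is all of $\B$. Hence $L\s$ is silting.

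Conversely, suppose that $L\s$ is silting, so that $\overline\s$ is silting. Put $\C=\Z\cap\thick\s$. Every distinguished triangle of $\Z/[\W]$ comes, up to isomorphism, from an $\EE$-triangle in $\Z$, so $\overline\C$ is thick. It contains $\overline\s$, and hence $\Z\subseteq\thick\s$. In \eqref{eq:repl}, the objects $V_B$, $Z_B$ and $U_B$ now lie in $\thick\s$. Therefore so do $B^+$ and $B$, and $\s$ is silting.
\end{proof}

\end{document}
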